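# A direct proof that loop-free Markov chains are determinantal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Borodin's theorem on loop-free Markov chains straight from the definition of the determinant: the surviving terms of a principal minor of the kernel are the probabilities of visiting the given points in the various orders. We also obtain his formulas for a finite window from one matrix factorization.

## Introduction

A random subset $X$ of a discrete space $\mathfrak X$ is a *determinantal point process* with *correlation kernel* $K=[K_{xy}]_{x,y\in\mathfrak X}$ if

$$\operatorname{Prob}\{Y\subset X\}=\det K_Y\qquad\text{for all finite }Y\subset\mathfrak X.$$

Here and below, a subscript $Y$ on a matrix or a vector means restriction to the indices in $Y$. General accounts of the subject are given in [2, 7].

Renewal processes of this type were first found by Macchi [5], and Soshnikov classified those on the half-line that have a Hermitian kernel ([7], Theorem 6). Borodin [1] then showed that, once non-Hermitian kernels are allowed, the set of states visited by any loop-free Markov chain is determinantal. For chains moving through finitely many finite layers, this is also the one-particle case of the Eynard–Mehta theorem; see [2], Section 4. The only earlier proof of the general statement that we know is the one in [1].

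That proof is already short, and it has three steps. First, accessibility is shown to be a partial order, and the given points are sorted by a linear extension of it. Second, the Markov property writes the correlation function as a product. Third, the sorted minor is evaluated by a determinant identity ([1], Lemma 1.2), which is proved by locating the zeros of a polynomial, matching a leading coefficient, and using continuity.

The purpose of this note is to remove the first and third steps. If one sums over all orders of the points instead of choosing one, the correlation function and the minor turn out to be the same sum. The proof, given in Section 1, needs no partial order, no auxiliary identity and no induction. Besides the definition of the determinant, it uses only that a determinant with two equal columns is zero. In Section 2 we remove the sorting and the lemma from their other application in [1], the description of the process in a finite window. The central limit theorems of [1] use only the statement of the main theorem, and we do not revisit them.

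The tools are classical. Summing over the order of visits is the idea behind Kac's moment formula [4]. Reading a determinant through the cycles of permutations is a standard combinatorial technique; see [9]. The closest combinatorial relative of our computation is a result of Stanley [8]: if $A$ is the adjacency matrix of an acyclic digraph and $J$ is the matrix of ones, then the coefficients of $\det(I+z(J-A))$ count its paths. Matrices of the same shape as Borodin's kernel also occur in moment generating functions of local times ([6], Section 2.6). None of these results is assumed below.

## 1. Minors of the kernel and orders of visits

Let $X(0),X(1),\dots$ be a Markov chain on a discrete space $\mathfrak X$, with an arbitrary initial distribution $\pi$ and transition matrix $P$. Suppose that it is *loop-free*: $(P^k)_{xx}=0$ for all $x\in\mathfrak X$ and $k\ge1$. Then, almost surely, no state is visited twice. Put

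$$Q=\sum_{k\ge1}P^k,\qquad h=\pi+\pi Q=\sum_{k\ge0}\pi P^k.$$

All entries are finite, since $h_x$ is the probability of visiting $x$, and $Q_{xy}$ is the probability that the chain started at $x$ visits $y$ at a positive time. As $Q^m$ is a sum of positive powers of $P$, its diagonal vanishes. Its entries are sums of nonnegative terms, so

$$Q_{y_1y_2}Q_{y_2y_3}\cdots Q_{y_my_1}=0\qquad\text{for all }m\ge1\text{ and }y_1,\dots,y_m\in\mathfrak X. \tag{1}$$

For $m=1$ this reads $Q_{yy}=0$.

**Theorem 1.1** (Borodin [1], Theorem 1.1). *The set $X=\{X(0),X(1),\dots\}$ is a determinantal point process with correlation kernel*

$$K_{xy}=h_x-Q_{yx}=\pi_x+(\pi Q)_x-Q_{yx}.$$

The whole argument can be seen for two points:

$$\det K_{\{x,y\}}=h_xh_y-(h_x-Q_{yx})(h_y-Q_{xy})=h_xQ_{xy}+h_yQ_{yx}.$$

The terms with two factors $h$ cancel, the term with no factor $h$ is a loop, and the remaining terms correspond to the two orders in which $x$ and $y$ might be visited.

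**Proof of Theorem 1.1.** Let $Y$ consist of $n\ge1$ points. Multiply out the brackets in

$$\det K_Y=\sum_{\sigma}\operatorname{sgn}\sigma\prod_{y\in Y}\bigl(h_{\sigma(y)}-Q_{y\,\sigma(y)}\bigr),$$

where $\sigma$ runs over the permutations of $Y$. A term is specified by $\sigma$ and by the set $S$ of those $y$ whose bracket contributes $h$.

For fixed $S$, the sum over $\sigma$ is a determinant whose columns indexed by $S$ all equal $h_Y$. So we may discard all terms with $|S|\ge2$. By (1), a term is zero unless $S$ meets every cycle of $\sigma$. This leaves the terms in which $\sigma$ is a single cycle $x_1\to\cdots\to x_n\to x_1$ and $S=\{x_n\}$, one for each ordering $(x_1,\dots,x_n)$ of $Y$. The sign $(-1)^{n-1}$ of the cycle cancels the $n-1$ minus signs, and hence

$$\det K_Y=\sum_{(x_1,\dots,x_n)}h_{x_1}Q_{x_1x_2}\cdots Q_{x_{n-1}x_n}.$$

Substituting the series for $h$ and $Q$ gives

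$$\det K_Y=\sum_{(x_1,\dots,x_n)}\ \sum_{0\le t_1<\dots<t_n}(\pi P^{t_1})_{x_1}(P^{t_2-t_1})_{x_1x_2}\cdots(P^{t_n-t_{n-1}})_{x_{n-1}x_n}.$$

The summand is the probability of the event $\{X(t_1)=x_1,\dots,X(t_n)=x_n\}$. Since no state is visited twice, these events partition $\{Y\subset X\}$ up to a null set. $\square$

## 2. The process in a finite window

Fix any finite set $\mathfrak Y\subset\mathfrak X$. For $x,y\in\mathfrak Y$, let $\nu_x$ be the probability that the chain meets $\mathfrak Y$ and does so first at $x$. Let $R_{xy}$ be the probability that the chain started at $x$ visits $\mathfrak Y$ again and does so first at $y$. Then

$$\pi_0=1-\sum_{x\in\mathfrak Y}\nu_x,\qquad e_x=1-\sum_{y\in\mathfrak Y}R_{xy}$$

are the probabilities of avoiding $\mathfrak Y$ altogether and of never visiting $\mathfrak Y$ again after $x$.

**Theorem 2.1.** *One has $\det(I-K_{\mathfrak Y})=\pi_0$. When $\pi_0\ne0$, the entries of $L=K_{\mathfrak Y}(I-K_{\mathfrak Y})^{-1}$ are*

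$$L_{xy}=\frac{\nu_xe_y}{\pi_0}-R_{yx},\qquad x,y\in\mathfrak Y.$$

***Comments.*** 1. If the chain cannot come back to $\mathfrak Y$ after leaving it, then $R=P_{\mathfrak Y}$, and the statement is Theorem 1.3 of [1].

2. The proof below does not use Theorem 1.1, so it gives a second proof of that theorem. Indeed, by inclusion–exclusion and the expansion $\det(I-M)=\sum_A(-1)^{|A|}\det M_A$ with $M=I-K_Y$,

$$\operatorname{Prob}\{Y\subset X\}=\sum_{A\subset Y}(-1)^{|A|}\operatorname{Prob}\{X\cap A=\varnothing\}=\sum_{A\subset Y}(-1)^{|A|}\det(I-K_A)=\det K_Y.$$

This passage from holes to particles is the complementation principle of [3], Section A.3.

**Proof of Theorem 2.1.** Regard $h_{\mathfrak Y}$ and $\nu$ as rows, let $\mathbf 1$ be the column of ones, and put $G=I+Q_{\mathfrak Y}$. A trajectory that visits $y\in\mathfrak Y$ first enters $\mathfrak Y$ at some $z$, and then either $z=y$ or it goes on from $z$ to $y$. Apply this standard first-entrance decomposition to our chain at times $t\ge0$, and to the chain started at $x\in\mathfrak Y$ at times $t\ge1$. The Markov property gives

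$$h_{\mathfrak Y}=\nu G,\qquad Q_{\mathfrak Y}=RG.$$

The first relation factors the transpose of $I-K_{\mathfrak Y}$:

$$I-K_{\mathfrak Y}^{\mathsf T}=G-\mathbf 1h_{\mathfrak Y}=(I-\mathbf 1\nu)\,G. \tag{2}$$

By (1), the diagonal entries of $G$ equal $1$ and only the identity permutation contributes to $\det G$, so $\det G=1$. Since $\mathbf 1\nu$ has rank at most one, $\det(I-\mathbf 1\nu)=1-\nu\mathbf 1=\pi_0$. This proves the first claim.

The second relation says that $G^{-1}=I-R$. If $\pi_0\neq0$, then $(I-\mathbf 1\nu)^{-1}=I+\mathbf 1\nu/\pi_0$, as multiplication shows. Inverting (2) and using $(I-R)\mathbf 1=e$, we obtain

$$I+L^{\mathsf T}=(I-K_{\mathfrak Y}^{\mathsf T})^{-1}=(I-R)\Bigl(I+\frac{\mathbf 1\nu}{\pi_0}\Bigr)=I-R+\frac{e\,\nu}{\pi_0},$$

which is the second claim. $\square$

## References

[1] A. Borodin. Loop-free Markov chains as determinantal point processes. *Ann. Inst. H. Poincaré Probab. Statist.* **44** (2008) 19–28. arXiv:math/0605168.

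[2] A. Borodin. Determinantal point processes. In *The Oxford Handbook of Random Matrix Theory*, 231–249. Oxford Univ. Press, 2011. arXiv:0911.1153.

[3] A. Borodin, A. Okounkov and G. Olshanski. Asymptotics of Plancherel measures for symmetric groups. *J. Amer. Math. Soc.* **13** (2000) 481–515.

[4] P. J. Fitzsimmons and J. Pitman. Kac's moment formula and the Feynman–Kac formula for additive functionals of a Markov process. *Stochastic Process. Appl.* **79** (1999) 117–134.

[5] O. Macchi. The coincidence approach to stochastic point processes. *Adv. in Appl. Probab.* **7** (1975) 83–122.

[6] M. B. Marcus and J. Rosen. *Markov Processes, Gaussian Processes, and Local Times.* Cambridge Univ. Press, 2006.

[7] A. Soshnikov. Determinantal random point fields. *Russian Math. Surveys* **55** (2000) 923–975. arXiv:math/0002099.

[8] R. P. Stanley. A matrix for counting paths in acyclic digraphs. *J. Combin. Theory Ser. A* **74** (1996) 169–172.

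[9] D. Zeilberger. A combinatorial approach to matrix algebra. *Discrete Math.* **56** (1985) 61–72.
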